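\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[thm]

\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\i{\mathrm{i}}
\def\PSL{\operatorname{PSL}}
\def\Vol{\operatorname{Vol}}
\def\Dom{\operatorname{Dom}}
\def\spec{\operatorname{spec}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\scrC{{\mathcal C}}
\def\scrG{{\mathcal G}}
\def\scrK{{\mathcal K}}
\def\scrO{{\mathcal O}}
\def\half{\tfrac{1}{2}}
\def\quart{\tfrac{1}{4}}

\begin{document}

\title[The sharp trace formula for point scatterers]{The sharp trace formula for point scatterers \\ on a hyperbolic surface}
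\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of validity of the trace formula for finitely many point scatterers on a hyperbolic surface of finite volume. The formula holds for all even functions which are analytic in the strip $|\Im\rho|\leq\sigma$ and dominated there by a decreasing doubling weight $\omega$ if, and only if, the strip contains the spectral parameter of the ground state and $\int^\infty\omega(r)(\sqrt r\log r)^{-1}dr<\infty$. We also prove a resummed formula in Selberg's strip and a formula for arbitrary Fuchsian groups.
\end{abstract}

\maketitle

\section{Introduction}

Selberg's trace formula \cite{S,Hj,Iw} expresses the spectrum of a hyperbolic surface through its closed geodesics. If a delta potential, or point scatterer, is added to the Laplacian as in the work of Colin de Verdi\`ere \cite{CdV}, the change in the spectrum is governed by diffractive orbits, which are chains of geodesic loops based at the scatterer. Hillairet \cite{Hi} obtained a semiclassical formula of this kind in dimension three. Exact formulae are due to Uebersch\"ar, for one scatterer on a compact hyperbolic surface \cite{U1} or on a surface with one cusp \cite{U2}. See also \cite{U0}, where it is pointed out that more cusps could be allowed, and \cite{RU} for flat tori.

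In \cite{U0,U1,U2} the test function must decay like $|\rho|^{-2-\delta}$ in a strip whose width exceeds a sufficiently large constant, depending on the surface and the scatterer. We know of no later relaxation of these hypotheses. In this paper we replace both by conditions which are necessary and sufficient. The strip need only reach the ground state, and the endpoint is allowed. The critical decay exponent is $\half$ instead of $2$. The surface may have any number of cusps and carry any finite number of scatterers.

Two observations lead to this. First, the spectral function is a product of functions which map a half-plane to a half-plane. This controls all boundary terms in the contour integration, with no estimates on Eisenstein series or resonances. Second, the orbit expansion has positive terms on the real axis, so that it converges exactly up to the ground state.

Our operator theoretic tools are classical: Krein's resolvent formula and spectral shift function \cite{Kr}, and the theory of Aronszajn and Donoghue \cite{AD,Do}. The spectral shift function of a point scatterer on a compact manifold is used in \cite{AHK}. The Perron--Frobenius theorem was applied to point interactions by Erman and Turgut \cite{ET}, to show that the ground state is simple. Multiple scattering series under smallness conditions appear for instance in \cite{KT,FG}. The expansion of the logarithm of the spectral function into orbits and the form of the perturbed Eisenstein series are taken from \cite{U1,U2}.

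\section{Background and Results}

\subsection{The Laplacian on a hyperbolic surface}
Let $\Gamma\subset\PSL(2,\RR)$ be a discrete subgroup, possibly with torsion, let $X=\Gamma\backslash\HH$, and let $L_0=-\Delta$ act on $L^2(X)$. We use the parameters
$$\lambda=s(1-s)=\quart+\rho^2,\qquad s=\half+\i\rho.$$
A function $f(s)$ on $\Re s>\half$ is written $f[\lambda]$ when we regard it as a function of $\lambda$; its derivative in $s$ is $f'$. Put $\psi(s)=\frac{1}{2\pi}\Gamma'(s)/\Gamma(s)$. The positive Green function of $\HH$ at distance $l$ is
\begin{equation}\label{green}
R_s(l)=\frac{1}{2\pi\sqrt2}\int_l^\infty\frac{e^{-(s-1/2)t}\,dt}{\sqrt{\cosh t-\cosh l}},\qquad \Re s>0.
\end{equation}
As $l\to0$ we have $R_s(l)=\chi(l)-\psi(s)+o(1)$, where $\chi(l)=-\frac1{2\pi}(\log\frac l2+\gamma_E)$ and $\gamma_E$ is Euler's constant.

Define $\sigma_0\geq0$ by $\quart-\sigma_0^2=\min(\quart,\inf\spec L_0)$. Let $R_s^\Gamma(z,w)$ be the kernel of $(L_0-\lambda)^{-1}$. For $\Re s>\half+\sigma_0$ the series $\sum_\gamma e^{-s\,d(z,\gamma w)}$ converges absolutely and $R^\Gamma_s(z,w)=\sum_{\gamma}R_s(d(z,\gamma w))$. (For real $s$, write the resolvent as the Laplace transform of the heat kernel, which is the sum of its positive images, and use $R_s(l)\asymp e^{-sl}$ for $l\geq1$.)

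Suppose that $\Vol(X)<\infty$ and that $X$ has $\kappa\geq0$ cusps. We use the following standard facts \cite{Hj,Iw}. We have $\sigma_0=\half$, and the series diverge at $s=1$. Let $E(z,s)$ be the column vector of the Eisenstein series $E_{\mathfrak a}$, let $\Phi(s)$ be the scattering matrix, and let $\varphi=\det\Phi$ (so $\varphi=1$ if $\kappa=0$). The functions $E$, $\Phi$, $R^\Gamma_s$ and the regular part of $R_s^\Gamma$ on the diagonal continue meromorphically to $\CC$ and are real for real $s$. They satisfy
\begin{gather}
E(z,s)=\Phi(s)E(z,1-s),\qquad \Phi^T=\Phi,\qquad\Phi(s)\Phi(1-s)=I,\label{Efe}\\
R^\Gamma_s(z,w)-R^\Gamma_{1-s}(z,w)=\frac{E(w,s)^TE(z,1-s)}{2s-1}.\label{Gfe}
\end{gather}
At large height $y$ in the cusp $\mathfrak c$, the constant terms of $E_{\mathfrak a}$ and of $R^\Gamma_s(\cdot,w)$ are
\begin{equation}\label{const}
\delta_{\mathfrak{ac}}y^s+\Phi_{\mathfrak{ac}}(s)y^{1-s}\qquad\text{and}\qquad\frac{E_{\mathfrak c}(w,s)}{2s-1}\,y^{1-s},
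\end{equation}
and the remainders decay exponentially.

\subsection{Definition of the point scatterers}
Let $\Gamma$ be arbitrary again. Fix inequivalent points $z_1,\dots,z_N\in\HH$, with stabilisers of orders $m_1,\dots,m_N$, and fix $b\in\RR^N$. Functions in $\Dom L_0$ are continuous, and the functions $r_j=R^\Gamma_s(\cdot,z_j)$ lie in $L^2(X)$ when $\Re s>\half$ and $\lambda\notin\spec L_0$. The perturbed operator $L$ is defined on the functions $f=u+\sum_jc_jr_j$, with $u\in\Dom L_0$ and $c\in\CC^N$, for which
\begin{equation}\label{bc}
f(z)=c_j\{m_j\chi(d(z,z_j))+b_j\}+o(1),\qquad z\to z_j,\quad 1\leq j\leq N.
\end{equation}
It acts by $(L-\lambda)f=(L_0-\lambda)u$. The choice of $\lambda$ is immaterial, because
\begin{equation}\label{resid}
r_j[\lambda]-r_j[\mu]=(\lambda-\mu)(L_0-\lambda)^{-1}r_j[\mu].
\end{equation}

We define an $N\times N$ matrix $S(s)$ by
\begin{equation}\label{Sdef}
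r_k(z)=\delta_{jk}\{m_j\chi(d(z,z_j))+b_j\}-S_{jk}(s)+o(1),\qquad z\to z_j,
\end{equation}
and call $F=\det S$ the \emph{spectral function}. For $\Re s>\half+\sigma_0$ we have $S=A-D$, where $A=\diag(A_1,\dots,A_N)$ and
\begin{equation}\label{AD}
A_j(s)=b_j+m_j\psi(s),\qquad D_{jk}(s)=\sum_{\gamma\in\Gamma,\ \gamma z_k\neq z_j}R_s(d(z_j,\gamma z_k)).
\end{equation}
The case $N=1$, $b_1=1/\beta$ is that of \cite{U1,U2}, where $\beta$ is the renormalised coupling constant and $S$ is denoted by $S_\alpha$.

\subsection{The spectrum}
We will see in section 3 that $L$ is self-adjoint and bounded below. Define $\sigma_*\geq0$ and $s_*$ by
$$\quart-\sigma_*^2=\min(\quart,\inf\spec L),\qquad s_*=\half+\sigma_*.$$
If $\Vol(X)<\infty$, then $\sigma_*>\half$ and $\quart-\sigma_*^2$ is the lowest eigenvalue of $L$. In this case the eigenvalues of $L$, embedded ones included, have finite multiplicities and no finite accumulation point (Proposition \ref{measure}). We list all of them, with multiplicity, as $\lambda^b_j=\quart+(\rho_j^b)^2$, and those of $L_0$ as $\lambda_j=\quart+\rho_j^2$.

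\subsection{Results}
The continuous spectrum enters through the following matrix version of \cite[Theorem 1]{U2}, which we prove in section 4. Let $V(s)$ be the $\kappa\times N$ matrix with columns $E(z_j,s)$, and let $r(z,s)$ be the column vector with entries $R_s^\Gamma(z,z_j)$.

\begin{thm}\label{eis}
Suppose $\Vol(X)<\infty$. Put
$$E^b(z,s)=E(z,s)+V(s)S(s)^{-1}r(z,s),\qquad\Phi_b(s)=\Phi(s)+\frac{V(s)S(s)^{-1}V(s)^T}{2s-1}.$$
The entries of $E^b$ solve $(\Delta+\lambda)f=0$ away from the scatterers, satisfy \eqref{bc}, and have constant terms $\delta_{\mathfrak{ac}}y^s+(\Phi_b)_{\mathfrak{ac}}y^{1-s}$ high in the cusps. We have $E^b(z,s)=\Phi_b(s)E^b(z,1-s)$. The matrix $\Phi_b$ is holomorphic and unitary on $\Re s=\half$, and
\begin{equation}\label{det}
\varphi_b(s):=\det\Phi_b(s)=\varphi(s)\frac{F(1-s)}{F(s)}.
\end{equation}
\end{thm}

\begin{defn}
A \emph{weight} is a continuous non-increasing function $\omega:[0,\infty)\to(0,\infty)$ which tends to $0$ and satisfies $\omega(r)\ll\omega(2r)$. For $\sigma>0$, the space $H_{\sigma,\omega}$ consists of the functions $h$ such that
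\begin{enumerate}
\item[(i)] $h$ is even,
\item[(ii)] $h$ is analytic in some neighbourhood of the closed strip $|\Im\rho|\leq\sigma$,
\item[(iii)] $|h(\rho)|\ll\omega(|\Re\rho|)$ in this strip.
\end{enumerate}
We write $\tilde h(\lambda)=h(\rho)$. By (i), this is an analytic function of $\lambda$.
\end{defn}

\begin{defn}
A \emph{diffractive orbit} with $k$ visits is a tuple $p=(j_1,\gamma_1,\dots,j_k,\gamma_k)$, where $1\leq j_n\leq N$ and $\gamma_n\in\Gamma$, such that $l_n=d(z_{j_n},\gamma_nz_{j_{n+1}})>0$ for all $n$. Here $j_{k+1}=j_1$. These orbits form the set $\scrO_k$, and we put
$$w_p(s)=\prod_{n=1}^k\frac{R_s(l_n)}{A_{j_n}(s)}.$$
\end{defn}

Let $\nu_0\geq0$ be minimal such that no $A_j$ vanishes in $\Re s>\half+\nu_0$. We will see that $\nu_0\leq\sigma_*$, with strict inequality in finite volume. For $\nu_0<\nu\leq\sigma$ the smooth term and the orbit terms are
\begin{equation}\label{terms}
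\begin{split}
I_0(h)&=\frac1{2\pi}\sum_{j=1}^N\int_{-\i\nu-\infty}^{-\i\nu+\infty}h(\rho)\frac{m_j\psi'(\half+\i\rho)}{b_j+m_j\psi(\half+\i\rho)}\,d\rho,\\
I_p(h)&=-\frac1{2\pi}\int_{-\i\nu-\infty}^{-\i\nu+\infty}h(\rho)\,w_p'(\half+\i\rho)\,d\rho.
\end{split}
\end{equation}
In finite volume, the spectral side truncated at $\Lambda=\quart+T^2$, $T>0$, is
\begin{equation}\label{Sigma}
\begin{split}
\Sigma_T(h)={}&\sum_{\lambda_j^b\leq\Lambda}h(\rho_j^b)-\sum_{\lambda_j\leq\Lambda}h(\rho_j)+\frac{h(0)}4\tr\{\Phi_b(\half)-\Phi(\half)\}\\
&-\frac1{4\pi}\int_{-T}^Th(\rho)\left\{\frac{\varphi_b'}{\varphi_b}-\frac{\varphi'}{\varphi}\right\}(\half+\i\rho)\,d\rho.
\end{split}
\end{equation}
Our main theorem is proved in sections 6 and 7.

\begin{thm}\label{main}
Suppose $\Vol(X)<\infty$. Let $\sigma\geq\sigma_*$ and let $\omega$ be a weight with
\begin{equation}\label{decay}
\int_2^\infty\frac{\omega(r)\,dr}{\sqrt r\,\log r}<\infty.
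\end{equation}
Then for every $h\in H_{\sigma,\omega}$
\begin{equation}\label{trace}
\lim_{T\to\infty}\Sigma_T(h)=I_0(h)+\sum_{k=1}^\infty\frac1k\sum_{p\in\scrO_k}I_p(h),
\end{equation}
and the integrals and the double series on the right converge absolutely. Both hypotheses are necessary:
\begin{enumerate}
\item[(a)] If $\nu_0<\sigma<\sigma_*$, then for every weight $\omega$ there is $h\in H_{\sigma,\omega}$ for which the series in \eqref{trace} diverges to $+\infty$.
\item[(b)] If \eqref{decay} fails, then for every $\sigma$ there is $h\in H_{\sigma,\omega}$ with $\Sigma_T(h)\to+\infty$.
\end{enumerate}
\end{thm}

Since $H_{\sigma,\omega}$ grows as $\sigma$ decreases, (a) rules out every $\sigma<\sigma_*$. Decay like $|\rho|^{-1/2}(\log|\rho|)^{-\epsilon}$ is enough for each $\epsilon>0$, and is not enough for $\epsilon=0$. The condition on the strip can be read off from the lengths: for $\sigma>\half$ we have
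\begin{equation}\label{crit}
\sigma\geq\sigma_*\iff A(\half+\sigma)-D(\half+\sigma)\ \text{is positive semidefinite}.
\end{equation}

\begin{remark}
The test functions of \cite{U1,U2} correspond to $\omega(r)=(1+r)^{-2-\delta}$. For them the sums and the integral in \eqref{Sigma} converge separately (Corollary \ref{weyl}). Taking $\nu<\sigma$, integrating by parts and inserting \eqref{green}, we also get
$$\frac1kI_p(h)=\frac1{(2\pi\sqrt2)^{k}}\int_{l_1}^\infty\!\!\cdots\int_{l_k}^\infty\frac{g_p(t_1+\dots+t_k)\,dt_1\cdots dt_k}{\prod_n\sqrt{\cosh t_n-\cosh l_n}},$$
where
$$g_p(t)=\frac1{2\pi\i k}\int_{-\i\nu-\infty}^{-\i\nu+\infty}\frac{h'(\rho)e^{-\i\rho t}\,d\rho}{\prod_nA_{j_n}(\half+\i\rho)}.$$
For $N=\kappa=1$ this gives \cite[Theorem 2]{U2}, with two corrections. The factor $(-2\pi\sqrt2)^{-k}$, which comes from the Green function, is omitted there. Also, the term $\half\delta_\Gamma h(0)$ in \cite{U2} should read $\quart\{\varphi(\half)-\varphi_b(\half)\}h(0)$, because $S$ need not have a pole at $\half$. For the modular group, $\quart$ is not an eigenvalue and $E(z,\half)=0$. The proof of Proposition \ref{measure} then shows that $S$ is regular at $\half$, so this term vanishes for all but at most one value of $b_1$.
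\end{remark}

Although the series may diverge for $\sigma<\sigma_*$, Selberg's strip $\sigma>\half$ suffices if we resum it. Suppose that $\sigma\leq\sigma_*$ and that $h\in H_{\sigma,\omega}$ continues analytically to a neighbourhood of the segment $[-\i\sigma_*,\i\sigma_*]$, which carries the small eigenvalues. Let $\scrC$ be the line $\Im\rho=-\sigma$, oriented to the right, with the part $|\Re\rho|\leq\eta$ replaced by the other three sides of the rectangle which reaches down to $\Im\rho=-\sigma_*-\eta$. Here $\eta>0$ is so small that $h$ is analytic on the closed rectangle. For $\sigma>\sigma_*$, let $\scrC$ be the line itself.

\begin{thm}\label{resum}
Suppose $\Vol(X)<\infty$, $\sigma>\half$, and that \eqref{decay} holds. Let $h\in H_{\sigma,\omega}$ continue analytically to a neighbourhood of $[-\i\sigma_*,\i\sigma_*]$, and take the integrals \eqref{terms} along $\scrC$. Then each sum over $\scrO_k$ converges absolutely, and
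$$\lim_{T\to\infty}\Sigma_T(h)=I_0(h)+\lim_{\epsilon\to0^+}\sum_{k=1}^\infty\frac{k^{-\epsilon k}}{k}\sum_{p\in\scrO_k}I_p(h).$$
\end{thm}

Finally, finite volume is not needed if the spectral side is expressed through the spectral shift function $\xi$, which is defined in \eqref{xi}.

\begin{thm}\label{general}
Let $\Gamma$ be any discrete subgroup, let $\sigma>\sigma_*$, and suppose that \eqref{decay} holds. For $h\in H_{\sigma,\omega}$ the right side of \eqref{trace} converges absolutely and equals
$$-\lim_{\Lambda\to\infty}\int_{-\infty}^\Lambda\tilde h'(t)\xi(t)\,dt.$$
If $\omega$ is integrable, then $\tilde h(L)-\tilde h(L_0)$ is of trace class and this number is its trace.
\end{thm}

\section{The spectral function}

In this section $\Gamma$ is arbitrary and $\Re s>\half$. Integrals without a stated domain are over $X$.

\begin{lem}\label{basic}
For non-real $s$ the matrix $\Im S(s)$ is definite, with the sign of $\Im s$. The operator $L$ is self-adjoint and bounded below, $\sigma_*\geq\sigma_0$, and $S(s)$ is positive definite for real $s>s_*$. If $\Vol(X)<\infty$, then $s_*>1$, $F(s_*)=0$, and \eqref{crit} holds.
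\end{lem}
\begin{proof}
Evaluating \eqref{resid} at the scatterers gives
\begin{equation}\label{Sdiff}
S_{jk}[\lambda]-S_{jk}[\mu]=-(\lambda-\mu)\int r_j[\lambda]\,r_k[\mu].
\end{equation}
In particular $S$ is holomorphic off $\spec L_0$. By \eqref{AD} and analytic continuation, $S^T=S$ and $S[\bar\lambda]=\overline{S[\lambda]}$. Taking $\mu=\bar\lambda$, we see that $\Im S$ is $-\Im\lambda=(2\Re s-1)\Im s$ times the Gram matrix of the $r_j$. These functions have distinct singularities and so are linearly independent. This proves the first claim, and $S$ is invertible for non-real $\lambda$.

By \eqref{Sdef}, condition \eqref{bc} says that $u(z_j)=(Sc)_j$ for all $j$. Whenever $\lambda\notin\spec L_0$ and $S$ is invertible, we therefore have Krein's formula
\begin{equation}\label{krein}
(L-\lambda)^{-1}g=(L_0-\lambda)^{-1}g+\sum_{j,k}(S^{-1})_{jk}\,r_j\int r_kg.
\end{equation}
The operators at $\lambda$ and $\bar\lambda$ are adjoint to each other, so $L$ is self-adjoint. If instead $Sc=0$ with $c\neq0$, then $\sum c_jr_j$ is an eigenfunction.

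As $s\to+\infty$ we have $A_j\to+\infty$ and $D\to0$, so $S(s)>0$ for large $s$. Hence $L$ is bounded below and $(L-\lambda)^{-1}\geq(L_0-\lambda)^{-1}>0$ for such $s$. Comparing norms gives $\sigma_*\geq\sigma_0$. For $s>s_*$ the matrix $S(s)$ is invertible, hence positive definite by continuity.

By \eqref{Sdiff}, $S(s)$ is strictly increasing for real $s>\half+\sigma_0$. In finite volume $S_{11}(s)\to-\infty$ as $s\to1^+$. The lowest eigenvalue of $S(s)$ thus changes sign at exactly one point of $(1,\infty)$, and this point must be $s_*$.
\end{proof}

We now switch on the scatterers one at a time. Let $L_n$ be the operator with scatterers $z_1,\dots,z_n$, so that $L_N=L$. Its matrix is the upper left $n\times n$ block $S_n$ of $S$. Put $f_n=\det S_n/\det S_{n-1}$, with $\det S_0=1$, so that $F=f_1\cdots f_N$. There is a unique vector $c=(c_1,\dots,c_{n-1},1)^T$ with
\begin{equation}\label{schur}
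S_nc=(0,\dots,0,f_n)^T,\qquad\text{and then}\qquad S_n^{-1}=(S_{n-1}^{-1}\oplus0)+\frac{cc^T}{f_n}.
\end{equation}
Let $u_n=\sum_{j\leq n}c_jr_j$. For non-real $\lambda,\mu$ we have
\begin{align}
(L_n-\lambda)^{-1}g-(L_{n-1}-\lambda)^{-1}g&=\frac{u_n[\lambda]}{f_n[\lambda]}\int u_n[\lambda]\,g,\label{r1}\\
f_n[\lambda]-f_n[\mu]&=-(\lambda-\mu)\int u_n[\lambda]\,u_n[\mu],\label{r2}\\
u_n[\lambda]-u_n[\mu]&=(\lambda-\mu)(L_{n-1}-\lambda)^{-1}u_n[\mu].\label{r3}
\end{align}
Here \eqref{r1} follows from \eqref{krein} and \eqref{schur}. The left side of \eqref{r2} is $c[\lambda]^T(S_n[\lambda]-S_n[\mu])c[\mu]$, to which we apply \eqref{Sdiff}. The left side of \eqref{r3} satisfies \eqref{bc} for $j<n$, and by \eqref{resid} it equals $(\lambda-\mu)(L_0-\lambda)^{-1}u_n[\mu]$ plus a combination of $r_1[\lambda],\dots,r_{n-1}[\lambda]$. So \eqref{r3} holds by the definition of $L_{n-1}$.

From \eqref{r2} we get $\Im f_n=-\Im\lambda\,\|u_n\|^2$, and $f_n>0$ for real $s>s_*$ by Lemma \ref{basic}. We put $\log F=\sum_n\log f_n$, with principal branches. This is holomorphic for $\lambda\notin[\quart-\sigma_*^2,\infty)$. For almost all real $t$ we define
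\begin{equation}\label{xi}
\xi_n(t)=-\frac1\pi\arg f_n[t+\i0]\in[0,1],\qquad \xi=\xi_1+\dots+\xi_N.
\end{equation}
Thus $0\leq\xi\leq N$, and $\xi(t)=0$ for $t<\quart-\sigma_*^2$.

\begin{prop}\label{herglotz}
For non-real $\lambda$ we have $|\Im\log F|\leq\pi N$ and
\begin{equation}\label{rep}
\frac{d}{d\lambda}\log F=-\int_\RR\frac{\xi(t)\,dt}{(t-\lambda)^2},\qquad\left|\frac{d}{d\lambda}\log F\right|\leq\frac{\pi N}{|\Im\lambda|}.
\end{equation}
The operator $(\lambda-L)^{-1}-(\lambda-L_0)^{-1}$ has trace $\frac{d}{d\lambda}\log F$ and trace norm at most $N/|\Im\lambda|$.
\end{prop}
\begin{proof}
In the upper half-plane $-\log f_n$ has imaginary part in $(0,\pi)$. This bounded harmonic function is the Poisson integral of its boundary values $\pi\xi_n$. Hence (cf. \cite{AD})
$$-\log f_n[\lambda]=\mathrm{const}+\int_\RR\left(\frac1{t-\lambda}-\frac t{1+t^2}\right)\xi_n(t)\,dt.$$
Differentiation and reflection give \eqref{rep}. By \eqref{r2}, the rank one operator \eqref{r1} has trace $-\frac d{d\lambda}\log f_n$ and trace norm $\|u_n\|^2/|f_n|\leq1/|\Im\lambda|$.
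\end{proof}

The next lemma is the eigenvalue criterion of rank one perturbation theory \cite{Do}. We include the short proof.

\begin{lem}\label{mult}
Let $t\in\RR$ and suppose that $\dim\ker(L_{n-1}-t)<\infty$. Then
$$\dim\ker(L_n-t)-\dim\ker(L_{n-1}-t)=d_+-d_-,$$
where $d_\pm=1$ if $\lim_{\epsilon\to0^+}\epsilon\,|\Im (f_n[t+\i\epsilon]^{\mp1})|>0$, and $d_\pm=0$ otherwise.
\end{lem}
\begin{proof}
Let $\scrK$ be the closed span of the $u_n[\lambda]$, $\lambda\notin\RR$. By \eqref{r3} it is the cyclic subspace of $L_{n-1}$ generated by $u_n[\i]$. Combining \eqref{r1}--\eqref{r3} we find
$$(\lambda-\mu)(L_n-\lambda)^{-1}u_n[\mu]=\frac{f_n[\mu]}{f_n[\lambda]}u_n[\lambda]-u_n[\mu].$$
So $u_n/f_n$ satisfies \eqref{r3} with $L_n$ in place of $L_{n-1}$, and $\scrK$ is cyclic for $L_n$ too. On $\scrK^\perp$ the two operators agree, by \eqref{r1}.

Let $\Pi$ be the projection onto $\ker(L_{n-1}-t)$. By \eqref{r3} and the spectral theorem, $-\i\epsilon\,u_n[t+\i\epsilon]\to(t-\i)\Pi u_n[\i]$. Hence $t$ is an eigenvalue of $L_{n-1}|_\scrK$, necessarily simple, exactly when $\epsilon^2\|u_n[t+\i\epsilon]\|^2=\epsilon|\Im f_n[t+\i\epsilon]|$ has a positive limit. The same argument applies to $L_n$, with $\epsilon^2\|u_n/f_n\|^2=\epsilon|\Im(1/f_n)|$.
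\end{proof}

\section{Perturbed Eisenstein series}

In this section $\Vol(X)<\infty$, so that $S$ is meromorphic in $\CC$. From \eqref{Gfe} and \eqref{Sdef} we obtain
\begin{equation}\label{Sfe}
\begin{split}
r(z,s)-r(z,1-s)&=\frac{V(s)^TE(z,1-s)}{2s-1},\\
S(1-s)-S(s)&=\frac{V(s)^TV(1-s)}{2s-1}.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{eis}]
The differential equation is clear. The boundary conditions follow from \eqref{Sdef}, and the constant terms from \eqref{const}. By \eqref{Efe} and \eqref{Sfe},
\begin{align*}
\Phi_b(s)V(1-s)&=V(s)S(s)^{-1}S(1-s),\\
\Phi_b(s)E(z,1-s)&=E(z,s)+V(s)S(s)^{-1}\{r(z,s)-r(z,1-s)\}.
\end{align*}
Multiply the first line on the right by $S(1-s)^{-1}r(z,1-s)$ and add the second. This gives the functional equation. The constant terms show that the entries of $E^b$ are linearly independent for generic $s$, so $\Phi_b(s)\Phi_b(1-s)=I$. Since $\Phi_b$ is symmetric and real for real $s$, it is unitary on the critical line, and hence has no poles there. Finally,
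$$\Phi_b(s)\Phi(1-s)=I+\frac{V(s)S(s)^{-1}V(1-s)^T}{2s-1}.$$
By the identity $\det(I+PQ)=\det(I+QP)$ and the transpose of \eqref{Sfe}, this matrix has determinant $\det(S(s)^{-1}S(1-s))$.
\end{proof}

We can now identify the spectral side. We take $\xi$ to be right-continuous, as the proof shows we may.

\begin{prop}\label{measure}
The eigenvalues of $L$ have finite multiplicities and no finite accumulation point. The function $\xi$ is locally of bounded variation, and for every continuous $\tilde h$ on $[\quart-\sigma_*^2,\Lambda]$
$$\Sigma_T(h)=\int_{(-\infty,\Lambda]}\tilde h\,d\xi.$$
\end{prop}
\begin{proof}
Each $f_n$ is meromorphic in $s$. So for each real $t$ there is $C\neq0$ such that $f_n[\lambda]\sim C(\lambda-t)^e$ as $\lambda\to t$ in the upper half-plane. Here $e$ is the order of $f_n$ at the corresponding point $s$ if $t\neq\quart$, and half of that order if $t=\quart$. We have $e=0$ outside a discrete set.

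Follow $\arg f_n\in(-\pi,0)$ along a small half circle around $t$. We find that $|e|\leq1$, that $C$ is real if $|e|=1$, and that $\xi_n$ jumps by $e$ at $t$. By Lemma \ref{mult}, in passing from $L_{n-1}$ to $L_n$ the multiplicity of $t$ changes by $e$ if $e$ is an integer, and does not change if $e=\pm\half$. This proves the first claim, by induction on $n$. It also accounts for all jumps except the half jumps at $t=\quart$.

To treat these, let $\Phi_n$ be the scattering matrix of $L_n$, and put $v(s)=\sum_{j\leq n}c_j(s)E(z_j,s)$, with $c$ as in \eqref{schur}. Then \eqref{schur} and \eqref{Sfe} give
\begin{equation}\label{step}
\Phi_n(s)-\Phi_{n-1}(s)=\frac{v(s)v(s)^T}{(2s-1)f_n(s)},\qquad f_n(1-s)-f_n(s)=\frac{v(s)^Tv(1-s)}{2s-1}.
\end{equation}
If $v\equiv0$, then $\Phi_n=\Phi_{n-1}$ and $e$ is an integer. Otherwise $v(s)\sim(s-\half)^qv_0$ with a real vector $v_0\neq0$, and
\begin{align*}
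\tr(\Phi_n-\Phi_{n-1})(\half)&=\lim_{s\to1/2}\frac{v(s)^Tv(s)}{v(s)^Tv(1-s)}\left(\frac{f_n(1-s)}{f_n(s)}-1\right)\\
&=(-1)^q\{(-1)^{2e}-1\}.
\end{align*}
This vanishes when $e$ is an integer. When $e=\pm\half$, comparing orders in the second identity of \eqref{step} gives $2e=2q-1$, so the trace equals $4e$. Hence the half jumps add up to $\quart\tr\{\Phi_b(\half)-\Phi(\half)\}$.

Between the jumps, $\xi$ is locally constant for $t<\quart$, where each $f_n$ is real. For $t=\quart+r^2$, $r>0$, we have $\xi=\frac1\pi\Im\log F(\half+\i r)$. By \eqref{det},
$$\frac{d\xi}{dr}=\frac1\pi\Re\frac{F'}F(\half+\i r)=-\frac1{2\pi}\left\{\frac{\varphi_b'}{\varphi_b}-\frac{\varphi'}\varphi\right\}(\half+\i r).$$
The right side is even and continuous on $\RR$, and yields the integral in \eqref{Sigma}.
\end{proof}

\begin{cor}\label{weyl}
For all $T>0$ we have $0\leq\Sigma_T(1)\leq N$. If $h(r)\ll(1+|r|)^{-2-\delta}$ on $\RR$ for some $\delta>0$, then both sums and the integral in \eqref{Sigma} converge absolutely as $T\to\infty$.
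\end{cor}
\begin{proof}
The first claim holds because $\Sigma_T(1)=\xi(\Lambda)$. The Maass--Selberg relations \cite[Chapter 6]{Iw} are derived from Green's formula and the constant terms. They hold for $E^b$ too, because the self-adjoint condition \eqref{bc} leaves no boundary term at the scatterers. Truncating at a large fixed height $Y$, we get
$$0\leq\sum_{\mathfrak a}\|E_{\mathfrak a}^{b,Y}(\cdot,\half+\i r)\|^2=2\kappa\log Y-\frac{\varphi_b'}{\varphi_b}(\half+\i r)+O(|r|^{-1}).$$
So $-\varphi_b'/\varphi_b$, like $-\varphi'/\varphi$, is bounded below on the critical line. Weyl's law for $L_0$ \cite[Chapter 11]{Iw} gives $\#\{\lambda_j\leq\Lambda\}-\frac1{4\pi}\int_{-T}^T\varphi'/\varphi\ll T^2$ for $T\geq1$. By the first claim the same bound holds for $L$. Therefore $\#\{\lambda_j^b\leq\Lambda\}+\int_{-T}^T|\varphi_b'/\varphi_b|\ll T^2$, and likewise for $L_0$. Now sum over dyadic ranges.
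\end{proof}

\section{Bounding the orbit expansion}

Let $\Gamma$ be arbitrary, and let $l_0>0$ be a lower bound for the non-zero distances $d(z_j,\gamma z_k)$.

\begin{lem}\label{Rasym}
Uniformly for $l\geq l_0$ and $\Re s\geq\half$, both $R_s(l)$ and $-l^{-1}\partial_sR_s(l)$ are of the form
$$\frac{e^{-sl}}{2\sqrt{\pi s(1-e^{-2l})}}\,\big(1+O(|s|^{-1})\big).$$
\end{lem}
\begin{proof}
We have $\cosh(l+u)-\cosh l=\half e^{l+u}(1-e^{-u})(1-e^{-2l-u})$. Insert this in \eqref{green} and expand the last factor. With $B$ denoting the beta function,
$$R_s(l)=\frac{e^{-sl}}{2\pi}\sum_{n\geq0}\binom{2n}n4^{-n}e^{-2nl}B(s+n,\half).$$
For $\Re s\geq\quart$, Stirling's formula gives $B(s+n,\half)=\sqrt{\pi/s}\,\{1+O((n+1)/|s|)\}$. This proves the claim for $R_s(l)$ in that larger half-plane. For the derivative, apply Cauchy's estimate to the error term.
\end{proof}

The series $2\pi\psi(s)=-\gamma_E+\sum_{n\geq0}(\frac1{n+1}-\frac1{n+s})$ shows that $A_j$ increases on $(0,\infty)$, and that for non-real $s$ with $\Re s>0$
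\begin{equation}\label{Aineq}
\Re A_j(s)>A_j(\Re s),\qquad \Im A_j(s)\cdot\Im s>0.
\end{equation}
For $\Re s\geq\half$ we also have $A_j(s)=\frac{m_j}{2\pi}\log|s|+O(1)$ and $A_j'(s)\ll|s|^{-1}$.

Put $K=A^{-1}D$, and let $K^+(s)$ be the matrix obtained from $K(s)$ by replacing each $A_j(s)$ and each $R_s(l)$ by its modulus. Where $\Re s>\half+\sigma_0$ and $A$ is invertible, $K^+$ is continuous and
\begin{equation}\label{trK}
\tr K(s)^k=\sum_{p\in\scrO_k}w_p(s),\qquad\tr K^+(s)^k=\sum_{p\in\scrO_k}|w_p(s)|.
\end{equation}
Fix $\sigma>\sigma_0$. For $\Re s\geq\half+\sigma$ and large $|s|$, Lemma \ref{Rasym} gives
\begin{equation}\label{Kbound}
\|K^+(s)\|+\|K'(s)\|\ll\frac1{\sqrt{|s|}\log|s|}.
\end{equation}
Cauchy's formula bounds $|w_p'(s)|$ by a constant times the mean of $|w_p|$ on a small circle about $s$. Applying \eqref{trK} and \eqref{Kbound} with a slightly smaller $\sigma$, we deduce in the same range that
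\begin{equation}\label{tail}
\sum_{k\geq k_0}\sum_{p\in\scrO_k}|w_p'(s)|\ll\big(\sqrt{|s|}\log|s|\big)^{-k_0},\qquad k_0=1,2.
\end{equation}
For bounded $s$ we use positivity.

\begin{prop}\label{expand}
Let $\Omega=\{\Re s\geq s_*\}\setminus\{s_*\}$ if $\Vol(X)<\infty$, and $\Omega=\{\Re s>s_*\}$ otherwise. Then $\sum_k\sum_{p\in\scrO_k}|w_p'|$ is bounded on compact subsets of $\Omega$, and on $\Omega$
\begin{equation}\label{logder}
\frac{F'}F=\sum_{j=1}^N\frac{A_j'}{A_j}-\sum_{k=1}^\infty\frac1k\sum_{p\in\scrO_k}w_p'.
\end{equation}
Moreover $\nu_0\leq\sigma_*$, and $\nu_0<\sigma_*$ in finite volume.
\end{prop}
\begin{proof}
For real $x>s_*$ we have $A_j(x)\geq S_{jj}(x)>0$. In finite volume we also have $A_j(s_*)\geq D_{jj}(s_*)>0$. By \eqref{Aineq} this proves the last sentence.

At these real points $K$ is similar to the symmetric matrix
\begin{equation}\label{sym}
A^{-1/2}DA^{-1/2}=I-A^{-1/2}SA^{-1/2}.
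\end{equation}
Its entries are non-negative, so by the Perron--Frobenius theorem its spectral radius is its largest eigenvalue. By Lemma \ref{basic}, the spectral radius of $K(x)$ is therefore less than $1$ for $x>s_*$, and equals $1$ for $x=s_*$ in finite volume.

Let $s\in\Omega$ and $x=\Re s$. Since $|R_s(l)|\leq R_x(l)$, we have entrywise
$$K^+(s)\leq\theta K(x),\qquad\theta=\max_j\frac{A_j(x)}{|A_j(s)|}.$$
By \eqref{Aineq}, $\theta\leq1$, and $\theta<1$ unless $s$ is real. So $K^+(s)$ has spectral radius less than $1$ on $\Omega$, and hence on an open set containing $\Omega$. On that set
$$\sum_k\sum_{p\in\scrO_k}|w_p|=\tr\{K^+(I-K^+)^{-1}\}$$
is continuous, and Cauchy's formula gives the bound on the derivatives. The spectral radius of $K$ is at most that of $K^+$, so there
$$F=\det A\,\det(I-K)=\det A\,\exp\Big(-\sum_{k\geq1}\frac1k\tr K^k\Big).$$
Logarithmic differentiation gives \eqref{logder}.
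\end{proof}

For $p=(j,\gamma)\in\scrO_1$ write $l_p=d(z_j,\gamma z_j)$.

\begin{cor}\label{leading}
Let $\sigma>\sigma_*$. As $r\to\pm\infty$,
$$\frac{F'}F(\half+\sigma+\i r)=\frac{e^{\mp\i\pi/4}}{\sqrt{|r|}\log|r|}\bigg\{\sum_{p\in\scrO_1}a_pe^{-\i rl_p}+O\Big(\frac1{\log|r|}\Big)\bigg\},$$
where the numbers $a_p=\sqrt\pi\,m_j^{-1}l_p\,e^{-(1/2+\sigma)l_p}(1-e^{-2l_p})^{-1/2}$ are positive and summable.
\end{cor}
\begin{proof}
By \eqref{tail}, all terms of \eqref{logder} other than those with $k=1$ contribute $O(|r|^{-1})$. Apply Lemma \ref{Rasym} and the estimates for $A_j$ to the terms with $k=1$.
\end{proof}

\section{The trace formula}

We first prove a truncated formula. It holds at every large height $T$ and does not require \eqref{decay}. Let $\scrC_T$ be the part of $\scrC$ with $|\Re\rho|\leq T$.

\begin{prop}\label{trunc}
Let $\Gamma$ and the weight $\omega$ be arbitrary, and let $h\in H_{\sigma,\omega}$ continue analytically to a neighbourhood of $[-\i\sigma_*,\i\sigma_*]$. Then for large $T$
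\begin{equation}\label{truncf}
-\int_{-\infty}^\Lambda\tilde h'(t)\xi(t)\,dt=\frac1{2\pi}\int_{\scrC_T}h(\rho)\frac{F'}F(\half+\i\rho)\,d\rho+O(\omega(T)).
\end{equation}
If $\Vol(X)<\infty$, the left side may be replaced by $\Sigma_T(h)$.
\end{prop}
\begin{proof}
Consider the path which runs from $-T$ down to $-T-\i\sigma$, then along $\scrC_T$, and then up to $T$. Its image in the $\lambda$-plane is a positively oriented Jordan curve $P$. This curve meets $\RR$ perpendicularly at $\Lambda$, and otherwise only at one point to the left of $\quart-\sigma_*^2$. The function $\phi=\tilde h-\tilde h(\Lambda)$ is analytic on and inside $P$. Since $\phi(\lambda)\ll|\Im\lambda|$ on $P$ near $\Lambda$, we may insert \eqref{rep} and apply Fubini's theorem to get
$$\frac1{2\pi\i}\int_P\phi\;d\log F=-\int_\RR\xi(t)\,\frac1{2\pi\i}\int_P\frac{\phi(\lambda)\,d\lambda}{(\lambda-t)^2}\,dt=-\int_{-\infty}^\Lambda\tilde h'(t)\xi(t)\,dt.$$

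On the vertical sides $\rho=\pm T-\i v$, $0<v\leq\sigma$, we have $|h(\rho)-h(T)|\ll v\,\omega(T)$. This follows from Cauchy's estimate for $v\leq\sigma/2$ and is trivial otherwise. Since $|\Im\lambda|=2Tv$, the bound in \eqref{rep} gives $|d\log F|\ll dv/v$. So these sides contribute $O(\omega(T))$.

The endpoints of $\scrC_T$ correspond to conjugate values of $\lambda$, so $|\int_{\scrC_T}d\log F|\leq2\pi N$. Replacing $\phi$ by $h$ on $\scrC_T$ thus costs $O(\omega(T))$, which proves \eqref{truncf}. In finite volume, Proposition \ref{measure} and integration by parts show that the left side of \eqref{truncf} is $\Sigma_T(h)-h(T)\xi(\Lambda)$.
\end{proof}

\begin{proof}[Proof of \eqref{trace} and of Theorem \ref{general}]
In both cases $\half+\i\scrC\subset\Omega$. In particular, when $\sigma=\sigma_*$ the contour stays in $\Re s\geq s_*$ and avoids the point $s_*$. By Proposition \ref{expand}, \eqref{tail} and \eqref{decay},
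$$\int_\scrC|h(\rho)|\bigg\{\sum_j\Big|\frac{A_j'}{A_j}\Big|+\sum_k\sum_{p\in\scrO_k}|w_p'|\bigg\}(\half+\i\rho)\,|d\rho|<\infty.$$
We may therefore let $T\to\infty$ in Proposition \ref{trunc}, insert \eqref{logder}, and integrate term by term. Each single integrand is analytic between $\scrC$ and the line $\Im\rho=-\nu$. It is $O(\omega(|r|)|r|^{-1/2}/\log|r|)$ there for large $|r|$, where $r=\Re\rho$. So its contour may be moved to that line, and we obtain the terms \eqref{terms}.

Suppose now that $\sigma>\sigma_*$ and that $\omega$ is integrable. The image of $\scrC$ in the $\lambda$-plane is a parabola $P$ surrounding both spectra. On it $|d\lambda|/|\Im\lambda|\ll|d\rho|$ for $|\Re\rho|\geq1$. By Cauchy's formula and the spectral theorem,
$$\tilde h(L)-\tilde h(L_0)=\frac1{2\pi\i}\int_P\tilde h(\lambda)\{(\lambda-L)^{-1}-(\lambda-L_0)^{-1}\}\,d\lambda.$$
By Proposition \ref{herglotz} this integral converges in trace norm, and its trace is $\frac1{2\pi}\int_\scrC h(\rho)\frac{F'}F(\half+\i\rho)\,d\rho$.
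\end{proof}

\begin{proof}[Proof of Theorem \ref{resum}]
We attach a factor $t$ to each visit. For $0\leq t\leq1$ the matrix
$$A(I-tK)=(1-t)A+tS$$
is invertible on $\half+\i\scrC$. Indeed, at non-real points $\Im A$ and $\Im S$ are definite with the same sign, by \eqref{Aineq} and Lemma \ref{basic}. At the only real point, which exceeds $s_*$, both $A$ and $S$ are positive definite.

By \eqref{Kbound} and compactness, $(I-tK)^{-1}$ is bounded on the contour, uniformly for $t$ in a complex neighbourhood of $[0,1]$. By \eqref{Kbound} and \eqref{decay}, the function
$$\scrG(t)=-\frac1{2\pi}\int_\scrC h(\rho)\,\tr\{t(I-tK)^{-1}K'\}(\half+\i\rho)\,d\rho$$
is holomorphic in that neighbourhood. Since $F=\det A\,\det(I-K)$, Proposition \ref{trunc} gives $\lim_T\Sigma_T(h)=I_0(h)+\scrG(1)$.

For fixed $k$, the sum $\sum_{p\in\scrO_k}|w_p'|$ is locally bounded on the contour, by \eqref{trK} and Cauchy's formula, and obeys \eqref{tail}. So $\sum_{p\in\scrO_k}I_p(h)$ converges absolutely, and the $k$-th Taylor coefficient of $\scrG$ at $0$ is $\scrG_k=\frac1k\sum_{p\in\scrO_k}I_p(h)$. We conclude with Lindel\"of's theorem \cite[\S\S4.11, 8.10]{Ha}: if $\scrG$ is holomorphic near $[0,1]$ and has Taylor series $\sum_{k\geq1}\scrG_kt^k$, then $\sum_kk^{-\epsilon k}\scrG_k\to\scrG(1)$ as $\epsilon\to0^+$.
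\end{proof}

\section{Necessity of the hypotheses}

We finish the proof of Theorem \ref{main}. Let $C$ be such that $\omega(r)\leq C\omega(2r)$, and fix an integer $q\geq1$ with $4^q>C$. Then $\omega(r)\gg(1+r)^{-2q}$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Choose $\max(\sigma,\half)<v_1<\sigma_*<v_2<\dots<v_q$, and put
$$h(\rho)=\prod_{n=1}^q\frac1{\rho^2+v_n^2}=\sum_{n=1}^qd_n\frac{2v_n}{\rho^2+v_n^2}.$$
Then $h\in H_{\sigma,\omega}$ and $d_1>0$. The function $w_p'$ is holomorphic and bounded in $\Re s\geq\half+\nu$. Closing the contour in \eqref{terms} downwards, we get
$$I_p(h)=-\sum_{n=1}^qd_n\,w_p'(\half+v_n).$$
By Proposition \ref{expand}, the terms with $n\geq2$ are absolutely summable over all orbits.

Let $x=\half+v_1$. We have $A_j(x)>0$ and $A_j'(x)>0$, and \eqref{green} gives $-\partial_xR_x(l)\geq lR_x(l)$. Hence $-w_p'(x)\geq kl_0w_p(x)>0$ for $p\in\scrO_k$, and
$$-\frac1k\sum_{p\in\scrO_k}w_p'(x)\geq l_0\tr K(x)^k.$$
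By \eqref{crit}, $S(x)$ has a negative eigenvalue. By \eqref{sym}, the eigenvalues of $K(x)$ are then real and one of them exceeds $1$. So $\tr K(x)^k\geq1$ for all even $k$, and the series diverges to $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume that $\sigma>\sigma_*$. We first replace $\omega$ by an analytic function of the same size. Let $\mu$ be the finite positive measure on $(0,\infty)$ with $\mu((r,\infty))=\omega(r)$, and put
$$W(\rho)=\int_0^\infty\Big(1+\frac{\rho^2}{(2\sigma+u)^2}\Big)^{-q}d\mu(u).$$
This function is even, analytic in $|\Im\rho|<2\sigma$, and decreasing on $[0,\infty)$.

Let $r\geq1$. The range $u>r$ contributes between $2^{-q}\omega(r)$ and $\omega(r)$ to $W(r)$. A range $2^{-j-1}r<u\leq2^{-j}r$, with $j\geq0$ and $2^{-j}r\geq1$, contributes $O(4^{-qj}C^j\omega(r))$. The range $u\leq1$ contributes $O(r^{-2q})$. Hence $W(r)\asymp\omega(r)$.

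For $\rho=r-\i v$ with $|v|\leq\sigma$, the quotient $((2\sigma+u)^2+\rho^2)/((2\sigma+u)^2+r^2)$ has real part at least $\frac34$ and equals $1+O((1+|r|)^{-1})$, uniformly in $u$. Therefore
$$W(r-\i v)=W(r)\{1+O((1+|r|)^{-1})\}.$$

Since $\Gamma$ is infinite, $\scrO_1$ is not empty. Let $l=\min_{p\in\scrO_1}l_p$ and put
$$h(\rho)=W(\rho)\cos(l\rho)\in H_{\sigma,\omega},\qquad J(T)=\int_2^T\frac{W(r)\,dr}{\sqrt r\log r}.$$
By assumption $J(T)\to\infty$. Insert Corollary \ref{leading} in Proposition \ref{trunc}. The error terms contribute $o(J(T))$, so
$$\Sigma_T(h)=\frac1{2\pi}\sum_{p\in\scrO_1}a_p\Re\bigg\{e^{-\i\pi/4}\int_2^T\frac{W(r)\big(e^{l\sigma}e^{\i lr}+e^{-l\sigma}e^{-\i lr}\big)e^{-\i l_pr}}{\sqrt r\log r}\,dr\bigg\}+o(J(T)).$$
The lengths $l_p$ form a discrete set, so the non-zero frequencies $\pm l-l_p$ are bounded away from $0$. As $W(r)/(\sqrt r\log r)$ is decreasing, the second mean value theorem bounds the corresponding integrals uniformly in $p$ and $T$. Only the frequency $0$ remains, and
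$$\Sigma_T(h)=\bigg\{\frac{e^{l\sigma}}{2\pi\sqrt2}\sum_{l_p=l}a_p+o(1)\bigg\}J(T)\longrightarrow+\infty.$$
This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
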